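\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf QUANTUM MATRIX BALL: THE RADIUS OF CONVERGENCE OF THE
CAUCHY-SZEG\"O INTEGRAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\maketitle

\begin{abstract}
Vaksman's Cauchy-Szeg\"o kernel for the quantum ball of $m\times n$ matrices
is a formal power series which reproduces holomorphic polynomials. We find the
largest ball in which the Cauchy-Szeg\"o integral of every $L^p$-function on
the Shilov boundary converges, for all $m$, $n$, $q$ and all
$1\le p\le\infty$. Its radius is $q^{\theta}$, with $\theta$ an explicit
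piecewise linear function of $1/p$. In contrast with the classical case, it
can be less than one. It equals one exactly when
$|1-2/p|\min(m,n-1)\le1$.
\end{abstract}

\section{Introduction}

The Cauchy-Szeg\"o integral of a bounded symmetric domain has two basic
properties. It recovers a holomorphic function from its boundary values, and
it turns an arbitrary integrable function on the Shilov boundary into a
holomorphic function in the domain. For the unit ball $\mathbb U$ in the space
of $m\times n$ matrices, $m\le n$, the second property is evident from the
form $\det(1-\mathbf z\boldsymbol\zeta^*)^{-n}$ of the kernel. Difficulties
arise only at the boundary; see \cite{BB,BG}.

The quantum matrix ball is one of the quantum domains of \cite{SV}. Vaksman
\cite{V} constructed its Shilov boundary and its Cauchy-Szeg\"o kernel, and
proved the first property for polynomials. His kernel is a formal series, and
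only finitely many of its terms act non-trivially on a given polynomial.
Shklyarov and Zhang \cite{SZ} later obtained a q-analogue of the
Faraut-Kor\'anyi expansion of such kernels. Bershtein, Giselsson and Turowska
\cite{BGT} proved, for $m=n$, that this boundary is the Shilov boundary in
Arveson's sense. As far as we know, the domain of convergence of the integral
has not been determined, apart from the immediate case of square integrable
data.

This work determines it. Put $\tau=|1-2/p|$, $s_J=\min(m-J,\,n-2J)$, and
\begin{equation}\label{theta}
\theta(p)=\max\left\{\tau J-(1-\tau)\frac{J^2}{s_J}\;:\;
J\in\mathbb Z_+,\ s_J\ge1\right\}.
\end{equation}
We prove (theorem \ref{main}) that the Cauchy-Szeg\"o integral of every
$f\in L^p$ converges in $L^p$-norm inside the ball of radius $q^{\theta(p)}$,
and that no larger radius has this property. For instance, for $p\ge2$,
$$
\theta(p)=\max\Bigl(0,\,1-\frac4p\Bigr)\quad(m=n=3),\qquad
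\theta(p)=\max\Bigl(0,\,1-\frac8{3p},\,2-\frac{12}p\Bigr)\quad(m=n=5).
$$
For continuous data the radius of uniform convergence is
$q^{\min(m-1,\lfloor(n-1)/2\rfloor)}$. We do not study convergence at the
critical radius itself, nor the other Cartan domains.

The problem reduces to estimating $L^p$-norms of monomials. In the Fock
representation, multiplication by a monomial splits into steps indexed by the
cells of the matrix. Each step is controlled by the failure of the local rule
for the Robinson-Schensted-Knuth correspondence, in Fomin's form \cite{Fo}.
That Robinson-Schensted insertion governs quantum Clebsch-Gordan coefficients
as $q\to0$ is an idea of Date, Jimbo and Miwa \cite{DJM}; we need estimates at
fixed $q$. The local estimates are added up by a combinatorial inequality,
which is proved in the appendix and accounts for the form of (\ref{theta}).

Throughout, $0<q<1$, $1\le m\le n$, $d=n-m$, $x_+=\max(x,0)$ and
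$(q^2;q^2)_a=\prod_{i=1}^a(1-q^{2i})$. The letters $C$, $c$ denote positive
constants which depend only on $n$, $q$ and the exponents.

\section{The $L^p$-spaces on the Shilov boundary}

We write $z_{ij}$ for the generator $z_j^i$ of $\mathbb C[\mathrm{Mat}_n]_q$
in \cite{V}. Thus, for $i<k$ and $j<l$,
$$
z_{ij}z_{il}=qz_{il}z_{ij},\quad z_{ij}z_{kj}=qz_{kj}z_{ij},\quad
z_{il}z_{kj}=z_{kj}z_{il},\quad [z_{ij},z_{kl}]=(q-q^{-1})z_{il}z_{kj}.
$$
The subalgebra $\mathbb C[\mathrm{Mat}_{m,n}]_q$ is generated by the $z_{ij}$
with $i>d$.

For an $n\times n$ matrix $A=(a_{ij})$ of non-negative integers, let $z^A$ be
the product of the $z_{ij}^{a_{ij}}$ in which $z_{ij}$ stands to the left of
$z_{i'j'}$ whenever $i\ge i'$, $j\ge j'$. Incomparable generators commute, so
$z^A$ is well defined. These monomials form a basis. Write $A=A_++A_0+A_-$,
where the summands are supported on the cells with $i+j>n+1$, $i+j=n+1$ and
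$i+j<n+1$. Then $z^A=z^{A_+}z^{A_0}z^{A_-}$. Put
\begin{gather*}
|A|=\sum a_{ij},\qquad (A)!=\prod(q^2;q^2)_{a_{ij}},\\
\hgt(A)=\sum(i+j-n-1)_+a_{ij},\qquad \ell(A)=\sum(n+1-i-j)_+a_{ij}.
\end{gather*}
Note that $c\le(A)!\le1$.

Let $\mathcal F$ be the Hilbert space with an orthonormal basis $e_B$ indexed
by such matrices. A {\it path of type} $(i,j)$ enters the cell $(n,j)$ from
below, moves up and to the right, and leaves the cell $(i,n)$ to the right. It
acts on $e_B$ as follows, $b$ being the entry of $B$ in a visited cell.
\begin{itemize}
\item Going straight gives the factor $q^b$.
\item A turn to the right replaces $b$ by $b+1$, with the factor
$(1-q^{2b+2})^{1/2}$.
\item A turn upwards replaces $b$ by $b-1$, with the factor
$-q^{-1}(1-q^{2b})^{1/2}$.
\end{itemize}
Let $L_{ij}$ be the sum over all paths of type $(i,j)$. Then
$L:z_{ij}\mapsto L_{ij}$ is the Fock representation; see \cite{BGT} and
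\cite[section 3]{Gi}. The rules give $L(z^A)e_0=\sqrt{(A)!}\,e_A$. We identify
$f\in\mathbb C[\mathrm{Mat}_n]_q$ with $L(f)e_0$, so that $L$ becomes left
multiplication.

Call a path {\it admissible} if it visits no cell above the antidiagonal. Such
a path turns to the right in every antidiagonal cell which it visits. Let
$\mathcal H$ be the closed span of the $e_B$ with $B=B_+$. Define $Z_{ij}$ on
$\mathcal H$ as the sum over admissible paths of type $(i,j)$, where the
antidiagonal cells now contribute the factor $1$ and are left unchanged. The
operator $Z_{ij}$ changes $\hgt(B)$ by $i+j-n-1$. We write $Z^A$ for the
ordered product of the $Z_{ij}^{a_{ij}}$.

As in \cite{V}, $\mathbb C[\mathrm{Mat}_n]_q$ is embedded into the $*$-algebra
$\mathbb C[U_n]_q$ so that the matrix $(q^{n-i}z_{ij})$ is the fundamental
unitary corepresentation. Let $\nu$ be the Haar state. Writing out Soibelman's
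$*$-representations for the reduced word
$(s_1\cdots s_{n-1})(s_1\cdots s_{n-2})\cdots(s_1)$, one gets
$$
\pi_t(z_{ij})=(-1)^{n-i}t_jZ_{ij},\qquad t\in\mathbb T^n.
$$
The formula of Reshetikhin and Yakimov \cite[sections 4, 5]{RY} reads
$$
\nu(f)=\int_{\mathbb T^n}\Tr(\pi_t(f)D)\,dt,\qquad
De_B=c_0q^{2\hgt(B)}e_B,\qquad\Tr D=1,
$$
where $D$ is the image under every $\pi_t$ of a fixed element of
$\mathbb C[U_n]_q$. (They treat $SU_n$, with $q^{-1}$ in place of $q$. One
more integration, over the scalar matrices, gives $U_n$.) Put
$$
\|f\|_p=\left(\int_{\mathbb T^n}\Tr\bigl|\pi_t(f)D^{1/p}\bigr|^p\,dt
\right)^{1/p},\qquad\|f\|_\infty=\sup_t\|\pi_t(f)\|.
$$
Clearly $\|gf\|_p\le\|g\|_\infty\|f\|_p$.

The polynomials on the Shilov boundary form the $*$-subalgebra of
$\mathbb C[U_n]_q$ generated by $\mathbb C[\mathrm{Mat}_{m,n}]_q$, and the
invariant integral of \cite{V} is given by $\nu$. Let $L^p$, $p<\infty$, and
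$C(S)$ be the completions of this subalgebra in $\|\cdot\|_p$ and
$\|\cdot\|_\infty$, and let $L^\infty$ be its weak closure. The modular group
of $\nu$ multiplies the generators by scalars. By Takesaki's theorem there is
therefore a $\nu$-preserving conditional expectation $\mathbb E$ from the weak
closure of $\mathbb C[U_n]_q$ onto $L^\infty$. Hence the $L^p$ are the usual
non-commutative $L^p$-spaces of $(L^\infty,\nu)$; see
\cite[sections 1, 2]{JX}. They decrease as $p$ grows, and the pairing
$\nu(g^*f)$ puts $L^p$ and $L^{p'}$ in duality, $1/p+1/p'=1$.

\section{The Fock scalar product and the shapes of blocks}

For a partition $\lambda$ with at most $n$ parts put
$\langle\lambda\rangle=\sum(l-1)\lambda_l$ and
$w_\lambda=s_\lambda(1,q^2,q^4,\ldots)$, where $s_\lambda$ is the Schur
function. The hook formula \cite[I.3]{Mac} gives
\begin{equation}\label{w}
q^{2\langle\lambda\rangle}\le s_\lambda(1,q^2,\ldots,q^{2n-2})\le w_\lambda
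\le Cq^{2\langle\lambda\rangle}.
\end{equation}
Let $V_\lambda$ be the simple $U_q\mathfrak{gl}_n$-module of highest weight
$\lambda$, with its invariant scalar product, and let
$z^\lambda_{\xi\eta}\in\mathbb C[\mathrm{Mat}_n]_q$ be its matrix
coefficients. Here $\xi$, $\eta$ run through a real orthonormal weight basis,
and the coefficients of the vector module $V$ are the $z_{ij}$. The next
statement is a form of the q-analogue of the Faraut-Kor\'anyi formula (cf.
\cite{SZ}). We include a proof in our normalization.

\begin{proposition}\label{fock}
The elements $w_\lambda^{1/2}z^\lambda_{\xi\eta}$ form an orthonormal basis of
$\mathcal F$.
\end{proposition}

{\bf Proof.} They form a basis of $\mathbb C[\mathrm{Mat}_n]_q$. So it
suffices to show that they give the same tensor $\sum x\otimes\overline x$ as
the $e_A$, for each vector $\alpha$ of row degrees. Let $k=\sum\alpha_i$,
$(\alpha)!=\prod(q^2;q^2)_{\alpha_i}$, and
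$\xi_\alpha=v_n^{\otimes\alpha_n}\otimes\cdots\otimes v_1^{\otimes\alpha_1}$,
where $v_i$ is the standard basis of $V$. The q-multinomial formula, applied
in each row, gives
\begin{equation}\label{tensor}
\sum_A\frac{z^A\otimes\overline{z^A}}{(A)!}=\frac1{(\alpha)!}\sum_\eta
z_{\xi_\alpha\eta}\otimes\overline{z_{\xi_\alpha\eta}},
\end{equation}
where $\eta$ runs through an orthonormal basis of $V^{\otimes k}$.

The Hecke algebra $H$ acts on
$V^{\otimes k}=\bigoplus V_\lambda\otimes S_\lambda$. Its generators are
self-adjoint, multiply $v_i\otimes v_i$ by $q$, and send $v_j\otimes v_i$ to
$v_i\otimes v_j$ for $j>i$. Its canonical trace, $\tr T_w=\delta_{w,1}$,
equals $(1-q^2)^k\sum w_\lambda\Tr_{S_\lambda}$, by the formula for generic
degrees \cite[section 10.5]{GP}. The symmetrizer $P$ of the parabolic
subalgebra attached to $\xi_\alpha$ has $\tr P=(1-q^2)^k/(\alpha)!$.

The vectors $T_w\xi_\alpha$, for minimal coset representatives $w$, form the
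standard basis of the weight space. So $xP\mapsto x\xi_\alpha$ is a unitary
map onto that space from $HP$ with the scalar product $\tr(y^*x)/\tr P$. It
follows that the $\lambda$-component of $\xi_\alpha$ is
$(w_\lambda(\alpha)!)^{1/2}\sum_r\xi_r\otimes u_r$, where the $\xi_r$ form an
orthonormal basis of the $\alpha$-weight space of $V_\lambda$ and the
$u_r\in S_\lambda$ are orthonormal. Substitute this into (\ref{tensor}).
\hfill$\square$

\medskip

The $z^\lambda_{\xi\eta}$ are also orthogonal with respect to $\nu$, and
$\|z^\lambda_{\xi\eta}\|_2^{-2}=s_\lambda(1,q^2,\ldots,q^{2n-2})$, by the
orthogonality relations for $\mathbb C[U_n]_q$. So (\ref{w}) implies
\begin{equation}\label{l2}
\|z^A\|_2\le C.
\end{equation}

For $1\le i,j\le n+1$, the {\it block} $(i,j)$ is the set of cells $(a,b)$
with $a\ge i$, $b\ge j$. Its variables can be written first in each monomial,
so the polynomials in them span a tensor factor of $\mathcal F$. Two commuting
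quantized general linear algebras act on this factor, one on the rows and one
on the columns of the block. By proposition \ref{fock} it is an orthogonal sum
of modules $V_\lambda^{\rm rows}\otimes V_\lambda^{\rm columns}$. Let
$\Pi^{ij}_\lambda$ be the corresponding orthogonal projections in
$\mathcal F$. We call $\lambda$ the {\it shape} of the block, and write
$\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\ldots$.

\begin{lemma}\label{comm}
i) $\Pi^{ij}_\lambda$ commutes with $L_{ab}$ if $a<i$, $b\ge j$, or if
$a\ge i$, $b<j$.

ii) $\Pi^{ij}_\lambda$ commutes with $\Pi^{i'j'}_\mu$ if $i\ge i'$, $j\le j'$.

iii) $\Pi^{ij}_\lambda\Pi^{i+1,j}_\mu=\Pi^{ij}_\lambda\Pi^{i,j+1}_\mu=0$
unless $\mu\prec\lambda$.
\end{lemma}

{\bf Proof.} Let $a\le i$. On the polynomials of the block $(a,j)$, the
$\Pi^{ij}_\lambda$ are the isotypic projections for the algebra acting on the
rows $i,\ldots,n$, since the variables of the other rows are invariants. The
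same holds for columns. This gives i). It gives ii) because the two actions on
the block $(i',j)$ commute, and iii) by the branching rule. \hfill$\square$

\medskip

Let $\mu\prec\lambda$ have $M-1$ and $M$ parts, zeros allowed, $M\le n$. Put
\begin{equation}\label{W}
W_l(\lambda,\mu)=\frac{\prod_{r<M}(x_l-y_r)}{\prod_{r\ne l}(x_l-x_r)},\qquad
x_r=q^{2(\lambda_r-r+1)},\quad y_r=q^{2(\mu_r-r)}.
\end{equation}
These numbers are non-negative and their sum over $1\le l\le M$ is $1$. They
are the squares of the reduced Clebsch-Gordan coefficients for the vector
module of $U_q\mathfrak{gl}_M$ \cite[section 7.3]{KS}. Precisely, let
$\xi\in V_\lambda$ be a unit vector of type $\mu$ for the subalgebra attached
to the indices $2,\ldots,M$. Then the component of $v_1\otimes\xi$ in
$V_{\lambda+\epsilon_l}\subset V\otimes V_\lambda$ has squared norm
$W_l(\lambda,\mu)$. Here $\lambda+\epsilon_l$ is $\lambda$ with a box added in
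row $l$. (As a check of conventions,
$W_1((a+b,0),(b))=q^{2b}(1-q^{2a+2})/(1-q^{2a+2b+2})$, in agreement with
$z_{11}\cdot z_{21}^bz_{11}^a=q^bz_{21}^bz_{11}^{a+1}$.)

\begin{lemma}\label{step}
i) For $\mu\prec\lambda$,
$$
\sum_{b\ge j}L_{ib}\,\Pi^{ij}_\lambda\Pi^{i+1,j}_\mu L_{ib}^*=
\sum_l\frac{w_\lambda}{w_{\lambda+\epsilon_l}}W_l(\lambda,\mu)\,
\Pi^{ij}_{\lambda+\epsilon_l}\Pi^{i+1,j}_\mu.
$$

ii) If $v$ is in the range of
$\Pi^{ij}_\lambda\Pi^{i+1,j}_\mu\Pi^{i,j+1}_\sigma$ and the block $(i,j)$ has
at least $l$ rows and $l$ columns, then
$$
\|\Pi^{ij}_{\lambda+\epsilon_l}L_{ij}v\|^2=
\frac{w_\lambda}{w_{\lambda+\epsilon_l}}W_l(\lambda,\mu)W_l(\lambda,\sigma)
\|v\|^2.
$$
\end{lemma}

{\bf Proof.} Let $p_l:V\otimes V_\lambda\to V_{\lambda+\epsilon_l}$ be the
coisometric intertwiner. A product of matrix coefficients is a matrix
coefficient of the tensor product. So, by proposition \ref{fock}, the
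component of $L_{ib}$ from shape $\lambda$ to shape $\lambda+\epsilon_l$ is
$$
(w_\lambda/w_{\lambda+\epsilon_l})^{1/2}\;
p_l(v_i\otimes\cdot)\otimes p_l(v_b\otimes\cdot).
$$
Since $i$ is the first row of the block, the first factor maps the
$\mu$-component to the $\mu$-component as $W_l(\lambda,\mu)^{1/2}$ times a
unitary operator. The same applies to the second factor when $b=j$, which
gives ii). For i) use
$\sum_bp_l(v_b\otimes\cdot)\,p_{l'}(v_b\otimes\cdot)^*=\delta_{ll'}$.
\hfill$\square$

\medskip

For fixed $\mu$, regard the $W_l$ as the transition probabilities of a Markov
chain $\lambda(s)$, $s\ge0$. We call it the {\it chain over} $\mu$. The number
of boxes which can still be added below row $l$ is
$$
R_l(\lambda,\mu)=\sum_{r\ge l}(\mu_r-\lambda_{r+1}).
$$
The {\it greedy trajectory} always adds a box in the lowest row possible. For
any trajectory starting at $\lambda$, its {\it lag} at time $s$ and level $l$
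is the non-negative integer
$$
\min(s,R_l(\lambda,\mu))-\sum_{r>l}(\lambda(s)_r-\lambda_r).
$$

\begin{lemma}\label{chain}
i) The greedy trajectory has probability at least $c$.

ii) For any $s$, $l$ and integer $g\ge1$, the probability that the lag is at
least $g$ does not exceed $(Cq^{2g})^g$.
\end{lemma}

{\bf Proof.} We have $x_r<y_r\le x_{r+1}$ and
$$
W_l=\prod_{r<l}\frac{x_l-y_r}{x_l-x_r}\;\prod_{r\ge l}
\frac{y_r-x_l}{x_{r+1}-x_l}.
$$
The first product is at most $1$, and the second is at most
$\prod_{r\ge l}y_r/x_{r+1}$. So $W_l\le q^{2R_l}$. If $R_l=0$, the second
product equals $1$; then $W_l=1$ for $l=1$, and
$W_l\ge(1-q^{2(\mu_{l-1}-\lambda_l)})^{l-1}$ for $l>1$. This gives i) with
$c=(q^2;q^2)_\infty^{n^2}$.

Call a step a {\it miss} if it adds a box in one of the rows $1,\ldots,l$. If
the current value of $R_l$ is $R$, a miss has probability at most $nq^{2R}$.
If the lag is at least $g$, there were $g$ misses, all with $R\ge g$. The
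values of $R$ at the first $g$ misses determine their times. So the
probability is at most $(\sum_{R\ge g}nq^{2R})^g$. \hfill$\square$

\section{An estimate for a single cell}

Fix a cell $(i,j)$. In this section we abbreviate
$$
\Pi_\lambda=\Pi^{ij}_\lambda,\qquad\Pi_\mu=\Pi^{i+1,j}_\mu,\qquad
\Pi_\sigma=\Pi^{i,j+1}_\sigma,\qquad\Pi_\kappa=\Pi^{i+1,j+1}_\kappa,
$$
so that the letter indicates the block. These projections commute, except for
$\Pi_\lambda$ and $\Pi_\kappa$. For $l\ge1$ put
\begin{equation}\label{delta}
\delta_l=\min(\mu_l,\sigma_l)+\max(\mu_{l+1},\sigma_{l+1})-\kappa_l
-\lambda_{l+1},\qquad\Delta_l=\sum_{r\ge l}\delta_r.
\end{equation}
The equations $\delta_l=0$ are the Robinson-Schensted-Knuth local rule.

\begin{lemma}\label{overlap}
If $N\ge\max(1,|\lambda|)$, then
$$
\|\Pi_\kappa\Pi_\mu\Pi_\sigma\Pi_\lambda\|\le
e^{C\sqrt N}q^{\sum_l(-\Delta_l)_+}.
$$
\end{lemma}

{\bf Proof.} Denote this norm by $x$ and put
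$\Pi=\Pi_\mu\Pi_\sigma\Pi_\lambda$. We may assume $x\ne0$, so that
$\kappa\prec\mu\prec\lambda$ and $\kappa\prec\sigma\prec\lambda$. We work in
the polynomials of the block $(i,j)$. Adding columns on the right embeds them
isometrically into a larger quantum matrix algebra and preserves all four
shapes. So we may assume that the block has more columns than rows. The
constants below depend only on $q$ and the number of rows.

The idea is to multiply by the variables $z_{ib}$, $b>j$, and to measure the
resulting growth in two ways, once through $\kappa$ and once through
$\lambda$.

Let $E$ be the projection onto the part of degree $|\lambda|$ of the range of
$\Pi_\kappa\Pi_\mu\Pi_\sigma$. Consider the algebras acting on the rows $>i$
and on the columns $>j$. The block consists of the block $(i+1,j+1)$, a row, a
column and the corner cell. So, by the Pieri rule, the range of $E$ is the
simple module $V_\mu\otimes V_\sigma$. Since $\Pi_\lambda$ commutes with this
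action, Schur's lemma gives $\Pi_\kappa\Pi\,\Pi_\kappa=x^2E$.

Put $T_l=R_l(\lambda,\mu)$ and $T'_l=R_l(\sigma,\kappa)$. These numbers are at
most $N$, and (\ref{delta}) gives
\begin{equation}\label{TT}
-\Delta_l=T'_l-T_l+(\mu_l-\sigma_l)_+.
\end{equation}
Let $\sigma(s)$ be the greedy trajectory over $\kappa$ starting at $\sigma$.
For a word $\mathbf b=(b_1,\ldots,b_N)$ with all $b_s>j$, put
$$
X_{\mathbf b}=\Pi_{\sigma(N)}L_{ib_N}\cdots\Pi_{\sigma(1)}L_{ib_1}.
$$
These operators commute with $\Pi_\kappa$ and $\Pi_\mu$. Apply lemma
\ref{step} i) to the block $(i,j+1)$, together with lemma \ref{chain} i). As
$\langle\sigma(N)\rangle-\langle\sigma\rangle=\sum T'_l$, we get
$\|\sum X_{\mathbf b}EX_{\mathbf b}^*\|\ge cq^{-2\sum T'_l}$. Hence
\begin{equation}\label{row}
x\le Cq^{\sum T'_l}\,\Bigl\|\sum_{\mathbf b}X_{\mathbf b}\Pi
X_{\mathbf b}^*\Bigr\|^{1/2}.
\end{equation}
The last factor is the norm of the row of operators
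$(X_{\mathbf b}\Pi)_{\mathbf b}$.

Mark the times $0$, $N$, $T_l$, $T'_l$. At each marked time $s$, insert into
$X_{\mathbf b}\Pi$ the resolution of the identity by the shapes $\lambda(s)$
of the block $(i,j)$. This writes the row as a sum of at most $(2N)^C$ terms.
Each term is a product of rows, one for each segment $[s,s']$ between
consecutive marked times. For such a segment put
$$
h=\#\{l:T_l\ge s'\},\qquad h'=\#\{l:T'_l\ge s'\}.
$$
On this segment $\sigma(\cdot)$ grows only in row $h'+1$, so the projections
at the interior times are redundant. The norm of the row of this segment is
bounded by each of the numbers
\begin{equation}\label{two}
Cq^{-h'(s'-s)},\qquad
Cq^{\langle\lambda(s)\rangle-\langle\lambda(s')\rangle}\,
\mathrm{Prob}\bigl(\lambda(s)\to\lambda(s')\bigr)^{1/2},
\end{equation}
where the probability refers to the chain over $\mu$. The first bound is lemma
\ref{step} i) for the block $(i,j+1)$. The second is the same lemma for the
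block $(i,j)$, since admitting the letter $b=j$ only adds positive operators.

Fix a non-zero term, and let $g$ be the largest lag of $\lambda(\cdot)$ at the
marked times. The second bound in (\ref{two}) and lemma \ref{chain} ii) show
that this term has norm at most $Cq^{-nN}(Cq^{2g})^{g/2}$. If $g\ge C_0\sqrt N$
with a large constant $C_0$, this is at most $q^{2nN}$. That is enough, since
$-\Delta_l\le2N$.

Now let $g<C_0\sqrt N$. By the definition of the lag,
$\langle\lambda(s')\rangle-\langle\lambda(s)\rangle\le h(s'-s)+ng$. Use the
better of the two bounds on each segment. Since
$\sum\min(h,h')(s'-s)=\sum_l\min(T_l,T'_l)$, the term contributes to
(\ref{row}) at most
$$
e^{C\sqrt N}q^{\sum_l(T'_l-T_l)_+}.
$$
The term is non-zero, so $\sigma(s)\prec\lambda(s)$ at the marked times. At
$s=T_l$ this gives
$$
\mu_l-g\le\lambda(s)_{l+1}\le\sigma(s)_l\le\sigma_l+(T_l-T'_l)_+.
$$
By (\ref{TT}), $(-\Delta_l)_+\le(T'_l-T_l)_++g$, and the lemma follows.
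\hfill$\square$

\begin{proposition}\label{cell}
For any real $y\ge0$, integer $a\ge0$ and $N\ge\max(1,|\lambda|+a)$,
$$
\|\Pi_\kappa L_{ij}^a\,\Pi_\mu\Pi_\sigma\Pi_\lambda\|\le
e^{C\sqrt N}q^{-ya-\sum_l(l-y)_+\delta_l}.
$$
\end{proposition}

{\bf Proof.} The operator $L_{ij}$ commutes with $\Pi_\mu\Pi_\sigma$. Insert
the projection $\Pi_{\widetilde\lambda}$ of the block $(i,j)$ to the left of
$L_{ij}^a$. At most $(2N)^C$ shapes $\widetilde\lambda$ contribute. For them
the numbers $r_l=\widetilde\lambda_{l+1}-\lambda_{l+1}$ are non-negative, with
$\sum_{l\ge1}r_l\le a$. By lemma \ref{step} i),
$$
\|\Pi_{\widetilde\lambda}L_{ij}^a\Pi_\mu\Pi_\lambda\|\le Cq^{-\sum lr_l}.
$$
Replacing $\lambda$ by $\widetilde\lambda$ in (\ref{delta}) gives
$\widetilde\delta_l=\delta_l-r_l$. The increments of the function $(l-y)_+$
lie in $[0,1]$, so summation by parts gives
$\sum(-\widetilde\Delta_l)_+\ge-\sum(l-y)_+\widetilde\delta_l$. Apply lemma
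\ref{overlap} to $\widetilde\lambda$ and use $l-(l-y)_+\le y$.
\hfill$\square$

\section{On the norms of monomials}

In this section $2\le p\le\infty$, $\theta=\theta(p)$, and
$\beta=1-\tau=2/p$. Put
$$
\theta_{ij}=\theta+(n+1-i-j)_+.
$$
A {\it height function} is a function $h$ on $\{1,\ldots,n+1\}^2$ which
vanishes when $i=n+1$ or $j=n+1$, decreases by $0$ or $1$ when $i$ or $j$
increases by $1$, and satisfies $h(i,j)=h(d+1,j)$ for $i\le d$. For a cell
$(i,j)$ put
$$
G_h(i,j)=\bigl(h(i+1,j)+h(i,j+1)-h(i,j)-h(i+1,j+1)\bigr)
\bigl(h(i+1,j)-\theta_{ij}\bigr)_+.
$$
The first factor vanishes unless $h(i+1,j)=h(i,j+1)$. The following lemma is
proved in the appendix.

\begin{lemma}\label{height}
For every height function,
$$
\sum_{i,j=1}^nG_h(i,j)\le\beta\sum_{r=0}^nh(r+1,n+1-r).
$$
\end{lemma}

\begin{proposition}\label{upper}
If $z^A\in\mathbb C[\mathrm{Mat}_{m,n}]_q$ and $|A|=k\ge1$, then
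$$
\|z^A\|_p\le e^{C\sqrt k}q^{-\theta k-\tau\ell(A)},\qquad
\|z^A\|_{p'}\le(2k)^Cq^{\tau\ell(A)}.
$$
\end{proposition}

{\bf Proof.} The operator $Z^A$ kills $e_B$ if $\hgt(B)<\ell(A)$. Since
$1/p'=1/2+\tau/2$, H\"older's inequality gives
$$
\|z^A\|_{p'}\le\|z^A\|_2\Bigl(\sum_{\hgt(B)\ge\ell(A)}c_0q^{2\hgt(B)}
\Bigr)^{\tau/2}.
$$
With (\ref{l2}), this is the second estimate. We prove the first one in three
steps.

\smallskip

{\it An estimate in $\mathcal F$.} Let $\mathcal P_H$ be the projection onto
the span of the $e_B$ with $\hgt(B)=H$. We claim that for a unit vector
$v\in\mathcal F$ of degree at most $N-k$,
\begin{equation}\label{sweep}
\|L(z^{A_+}z^{A_0})\,\mathcal P_HL(z^{A_-})v\|\le
e^{C\sqrt N}q^{-\theta k-\ell(A)-\beta H}.
\end{equation}
Apply the operators $L_{ij}^{a_{ij}}$, $i>d$, in order of increasing $i+j$,
including those with $a_{ij}=0$. Keep a list of blocks, which initially
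consists of the blocks $(d+1,j)$ and $(i,1)$, $i>d$. When the cell $(i,j)$ is
treated, replace the block $(i,j)$ in the list by $(i+1,j+1)$. The list is
always a staircase. So, by lemma \ref{comm}, the projections of its blocks
commute, and $L_{ij}$ commutes with those of all blocks which stay in the
list.

Insert the resolution of the identity by shapes whenever a block enters the
list. This expands the vector in (\ref{sweep}) into at most $(2N)^C$ terms,
indexed by arrays of shapes $(\lambda^{ij})_{i>d}$. In a non-zero term,
neighboring shapes interlace. Put $\lambda^{ij}=\lambda^{d+1,j}$ for $i\le d$,
and let $h_t(i,j)$ be the length of column $t$ of $\lambda^{ij}$. Each $h_t$
is a height function.

Count the boxes in (\ref{delta}) column by column. If $\mu$ and $\sigma$ have
columns of different lengths, the contribution is zero. If they have the
common length $l$, there is a contribution to $\delta_l$ only, equal to the
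first factor of $G_{h_t}(i,j)$. So, at the cell $(i,j)$,
$$
\sum_l(l-\theta_{ij})_+\delta_l=\sum_tG_{h_t}(i,j).
$$
Also $G_{h_t}(i,j)=0$ for $i\le d$, and
$\sum\theta_{ij}a_{ij}=\theta k+\ell(A)$. By proposition \ref{cell} with
$y=\theta_{ij}$ and by lemma \ref{height}, the term has norm at most
$$
e^{C\sqrt N}q^{-\theta k-\ell(A)-\beta\sum_r|\lambda^{r+1,n+1-r}|}.
$$
Now $\hgt(B)$ is the sum over $r$ of the degrees of $e_B$ in the blocks
$(r+1,n+1-r)$. When $\mathcal P_H$ is applied, the list contains these blocks
for $r\ge d$, and their subblocks $(d+1,n+1-r)$ for $r<d$. Hence
$\sum_r|\lambda^{r+1,n+1-r}|\le H$ in a non-zero term. This proves
(\ref{sweep}).

\smallskip

{\it Passage to $\mathcal H$.} Let $B=B_+$ and $K=C_1k$, with a large integer
$C_1$. Define $B'$ to have the entries $\min(b_{ij},K)$ below the
antidiagonal, $K$ on it, and $0$ above it. Put $H=\hgt(B')-\ell(A)$. Expand
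$$
Z^Ae_B\qquad\text{and}\qquad
L(z^{A_+}z^{A_0})\,\mathcal P_HL(z^{A_-})e_{B'}
$$
as sums over sequences of $k$ paths. There are at most $C^k$ sequences, and
the weight of each is a product of at most $2nk$ factors of modulus at most
$q^{-1}$.

A non-admissible path goes straight through an antidiagonal cell, which gives
a factor at most $q^{K-k}$. Sequences of admissible paths are not affected by
$\mathcal P_H$, and their factors in the two expansions differ by at most
$Cq^{K-k}$. Two such sequences lead to the same basis vector in one expansion
if and only if they do in the other, since the row sums determine the
antidiagonal entries from the rest. So the norms of the two vectors differ by
at most $C^kq^{K-k}$, which is at most $1$ for large $C_1$. The degree of
$e_{B'}$ is at most $n^2K$, and $\hgt(B')\le\hgt(B)$. Thus (\ref{sweep}) gives
\begin{equation}\label{vec}
\|Z^Ae_B\|\le e^{C\sqrt k}q^{-\theta k-\tau\ell(A)-\beta\hgt(B)}.
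\end{equation}

\smallskip

{\it Summation.} For $p<\infty$ we have
$\|z^A\|_p\le\sum_Bq^{\beta\hgt(B)}\|Z^Ae_B\|$. Use (\ref{vec}) for the
polynomially many $B$ with $\hgt(B)\le C_2k$. Since $\|Z^A\|\le q^{-nk}$, the
other terms have a bounded sum if $C_2$ is large. For $p=\infty$, (\ref{vec})
bounds all matrix entries of $Z^A$, and each row and column has at most
$(2k+1)^{n^2}$ non-zero entries. \hfill$\square$

\medskip

The exponent $\theta$ is attained on the antidiagonal.

\begin{proposition}\label{lower}
There are monomials $z^A\in\mathbb C[\mathrm{Mat}_{m,n}]_q$ with $A=A_0$ and
arbitrarily large degree $k$ such that $\|z^A\|_p\ge(2k)^{-C}q^{-\theta k}$.
\end{proposition}

{\bf Proof.} Let the maximum in (\ref{theta}) be attained at $J$. If $J=0$,
take $z_{n1}^k$ and note that $Z_{n1}e_0=e_0$.

Let $J\ge1$, $s=s_J$, $K\ge1$. Let $A$ have the entry $K$ in the $s$
antidiagonal cells of the columns $J+1,\ldots,J+s$, and zeros elsewhere. These
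cells lie in the last $m$ rows, since $J+s\le m$. Let $v\in\mathcal F$ be the
$K$-th power of the quantum minor in the last $J$ rows and the columns
$J+s+1,\ldots,2J+s$. This is possible since $2J+s\le n$. The vector $v$ is a
combination of vectors $e_B$ with $B=B_+$ and $\hgt(B)=KJ(J+s)$.

Let $(i,j)$ be one of the $s$ cells. The blocks $(i,j)$, $(i+1,j)$, $(i,j+1)$
contain the minor, so all three have shape $(K^J)$ on $v$. By lemma
\ref{comm}, their projections commute with the multiplications and the
projections attached to the other $s-1$ cells. The greedy trajectory over
$(K^J)$ leads from $(K^J)$ to $(K^{J+1})$ in $K$ steps, and the block $(i,j)$
has at least $J+1$ rows and columns. Apply lemmas \ref{step} ii) and
\ref{chain} i) to each of the cells in turn. We get
$$
\|L(z^A)v\|\ge cq^{-JsK}\|v\|.
$$
So $\|L(z^A)e_B\|\ge(2K)^{-C}q^{-JsK}$ for one of the above $B$.

All paths of antidiagonal type are admissible. The coefficients of $L(z^A)e_B$
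are therefore those of $Z^Ae_B$, multiplied by $\sqrt{(B_0')!}\le1$, where
$B'_0$ is the antidiagonal part of the resulting matrix. Consequently
$$
\|z^A\|_p\ge cq^{\beta\hgt(B)}\|Z^Ae_B\|\ge
(2K)^{-C}q^{-JsK+\beta KJ(J+s)}=(2K)^{-C}q^{-\theta sK},
$$
and $k=sK$. \hfill$\square$

\section{The Cauchy-Szeg\"o integral}

Kernels are multiplied by the rule
$(f\otimes g)(f'\otimes g')=f'f\otimes gg'$. Let $\chi_k$ be the sum of
$x\otimes x^*$ over all quantum $k\times k$ minors $x$ in the last $m$ rows.
The Cauchy-Szeg\"o kernel of \cite{V} is the formal series
$$
C_q=\prod_{j=0}^{n-1}\Bigl(1+\sum_{k=1}^m(-q^{2j})^k\chi_k\Bigr)^{-1}.
$$
Its component of bidegree $(k,k)$ is a finite sum $\sum x\otimes y^*$. It
defines an operator $P_kf=\sum x\,\nu(y^*f)$ from $L^1$ to the holomorphic
polynomials of degree $k$. The Cauchy-Szeg\"o integral of $f$ at radius $\rho$
is the series
\begin{equation}\label{int}
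\int C_q(\rho\mathbf z,\boldsymbol\zeta^*)f(\boldsymbol\zeta)\,
d\nu(\boldsymbol\zeta)=\sum_{k\ge0}\rho^kP_kf.
\end{equation}
Vaksman's theorem \cite[theorem 5.1 and section 6]{V} states that
$\sum P_kf=f$ for $f\in\mathbb C[\mathrm{Mat}_{m,n}]_q$. Let $H^p$ be the norm
closure of $\mathbb C[\mathrm{Mat}_{m,n}]_q$ in $L^p$.

\begin{theorem}\label{main}
Let $1\le r\le p\le\infty$. Let $p_0$ be the point of $[r,p]$ nearest to $2$,
and $R=q^{\theta(p_0)}$, with $\theta$ given by (\ref{theta}). In particular,
$R=q^{\theta(p)}$ for $r=p$.

i) For $0\le\rho<R$, the integral (\ref{int}) converges absolutely in $L^r$
for every $f\in L^p$, and defines a bounded operator from $L^p$ to $H^r$.

ii) There is $f\in L^p$ for which it diverges in $L^r$ for every $\rho>R$. If
$r\ge2$, one can take $f\in C(S)$.

iii) For $f\in H^p$ it converges in $L^p$ for all $\rho<1$, and tends to $f$
as $\rho\to1$.
\end{theorem}

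{\bf Proof.} The main point is the equality
\begin{equation}\label{rate}
\limsup_{k\to\infty}\|P_k\|_{L^p\to L^r}^{1/k}=R^{-1}.
\end{equation}
The left hand side is at least $1$, since $P_kz_{n1}^k=z_{n1}^k$ and
$c\le\|z_{n1}^k\|_r\le\|z_{n1}^k\|_p\le1$.

We first replace $C_q$ by a simpler kernel. (The use of Schur functions for
this kernel is suggested at the end of \cite[section 5]{V}.) Put
$\mathcal K_\lambda=\sum z^\lambda_{\xi\eta}\otimes(z^\lambda_{\xi\eta})^*$,
where $\xi$ is restricted to the weights supported on the last $m$ indices.
Decomposing tensor products, one sees that
$s_\lambda\mapsto\mathcal K_\lambda$ is a homomorphism of the ring of
symmetric functions, with $\mathcal K_\lambda=0$ if $\lambda$ has more than
$m$ parts. Also $\mathcal K_{(1^k)}=\chi_k$. The Cauchy identity
\cite[I.4]{Mac} gives
$C_q=\sum s_\lambda(1,q^2,\ldots,q^{2n-2})\mathcal K_\lambda$. Put
$C_\infty=\sum w_\lambda\mathcal K_\lambda$. By proposition \ref{fock}, its
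homogeneous components define the operators
$$
Q_kf=\sum_{|A|=k}\frac{\nu((z^A)^*f)}{(A)!}\,z^A,
$$
with $A$ supported on the last $m$ rows. The Cauchy identity and its dual give
\begin{align*}
C_\infty&=C_q\sum_\lambda s_\lambda(q^{2n},q^{2n+2},\ldots)\,
\mathcal K_\lambda,\\
C_q&=C_\infty\sum_\lambda(-1)^{|\lambda|}
s_{\lambda'}(q^{2n},q^{2n+2},\ldots)\,\mathcal K_\lambda.
\end{align*}

Multiplying the kernel of an operator $T$ by $\mathcal K_\lambda$ gives the
operator $f\mapsto\sum z^\lambda_{\xi\eta}T((z^\lambda_{\xi\eta})^*f)$. By
unitarity, $\|z^\lambda_{\xi\eta}\|_\infty\le q^{-(n-1)|\lambda|}$. So the
norm from $L^p$ to $L^r$ is multiplied by at most
$(\dim V_\lambda)^2q^{-2(n-1)|\lambda|}$. Moreover,
$$
\sum_\lambda(\dim V_\lambda)^2
\bigl(s_\lambda(q^2,q^4,\ldots)+s_{\lambda'}(q^2,q^4,\ldots)\bigr)<\infty.
$$
This follows from the same identities, since
$(\dim V_\lambda)^2\le Cs_\lambda(q^{-1},\ldots,q^{-1})$, with $n$ arguments.
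Thus, for any $x\ge1$, the estimates $\|P_k\|=O(x^k)$ and $\|Q_k\|=O(x^k)$ are
equivalent.

By proposition \ref{upper}, applied to the larger of $p_0$ and $p_0'$,
$$
\|Q_k\|_{L^p\to L^r}\le\|Q_k\|_{L^{p_0}\to L^{p_0}}\le
C\sum_{|A|=k}\|z^A\|_{p_0}\|z^A\|_{p_0'}\le e^{C\sqrt k}R^{-k}.
$$
This gives the upper bound in (\ref{rate}), and settles the case
$r\le2\le p$, where $R=1$.

Let $r\ge2$, so that $p_0=r$. The projection $E_0$ onto $\mathbb Ce_0$ is the
spectral projection of $D$ for an isolated eigenvalue. So it belongs to the
$C^*$-completion of $\mathbb C[U_n]_q$. For $A=A_0$ put $f=z^AE_0$. Since
$Z^Ae_0=e_0$, we have $\|f\|_\infty=1$, and
$$
\nu((z^{A'})^*f)=c_0\int_{\mathbb T^n}
\bigl(\pi_t(z^A)e_0,\pi_t(z^{A'})e_0\bigr)\,dt=c_0\delta_{A,A'}.
$$
Indeed, $Z^{A'}e_0$ vanishes if $A'_-\ne0$ and is orthogonal to $e_0$ if
$A'_+\ne0$, while distinct antidiagonal matrices give distinct characters of
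$\mathbb T^n$. Hence $Q_k(\mathbb Ef)=c_0z^A/(A)!$, where $k=|A|$. By
proposition \ref{lower}, $\|Q_k\|_{L^\infty\to L^r}\ge(2k)^{-C}R^{-k}$ for
infinitely many $k$. This proves (\ref{rate}) for $r\ge2$. By Kaplansky's
density theorem it also holds with $C(S)$ in place of $L^p$. The remaining
case $p\le2$ follows by duality, since $P_k$ is symmetric for the pairing
$\nu(g^*f)$.

Statement i) is immediate from (\ref{rate}). For ii), choose a sequence of $k$
along which the upper limit is attained, and apply the uniform boundedness
principle to the operators $kP_k/\|P_k\|$. It gives $f$ with
$\|P_kf\|_r\ge\|P_k\|/k$ for infinitely many of these $k$.

Finally, the rotations $z_{ij}\mapsto e^{\sqrt{-1}\varphi}z_{ij}$ form a
strongly continuous group of isometries of $H^p$. By Vaksman's theorem and
continuity, $P_kf$ is the $k$-th Fourier component of $f\in H^p$ for this
group, and the components of negative index vanish. So (\ref{int}) is the
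Poisson mean of $f$, which gives iii). \hfill$\square$

\medskip

The term with $J\ge1$ in (\ref{theta}) is positive exactly when
$\tau\min(m,n-J)>J$, and this happens first for $J=1$. Hence the integrals of
all $L^p$-functions converge in $L^p$ in the whole open ball if and only if
$$
\Bigl|1-\frac2p\Bigr|\min(m,n-1)\le1.
$$
This holds for all $p$ only when $m=1$ or $m=n=2$.

\section{Appendix. An inequality for height functions}

We prove lemma \ref{height}. For an integer interval $[a,b]\subset[0,n]$ put
$$
u^+[a,b]=h(b+1,n+1-a),\qquad u^-[a,b]=h(a+1,n+1-b)-(b-a).
$$
On the one-point interval $[r,r]$, both functions equal $H_r=h(r+1,n+1-r)$.
Both decrease by $0$ or $1$ when an interval is extended by one point. Also
$H_0=H_n=0$ and $|H_r-H_{r-1}|\le1$. Let $J=\max H_r$. Put
$\phi(l)=(l-\theta)_+$ and $\omega_l=\phi(l)-\phi(l-1)$.

Fix a level $l\ge1$. Let $N_l$ be the number of points of the set
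$\{r:H_r\ge l\}$, and $C_l$ the number of its maximal runs of consecutive
points. Let $F_l$ be the number of $r$ with $H_{r-1}=H_r=l$. Counting the
pairs $(r-1,r)$ which meet this set gives
\begin{equation}\label{count}
\sum_{l'\ge l}(F_{l'}+2C_{l'})=N_l+C_l.
\end{equation}
For each sign, the intervals with $u^\pm\ge l$ form a family closed under
passing to subintervals. Let $O_l^\pm$ be the number of its maximal members.
Call $[a,b]$, $a<b$, a {\it gap} if it is not in the family while $[a+1,b]$
and $[a,b-1]$ are. Gaps correspond to pairs of consecutive maximal members in
the same run. So there are $O_l^\pm-C_l$ gaps.

The cells below the antidiagonal are the cells $(b,n-a)$ with $b-a\ge2$; for
them we use $u^+$. The cells above it are the cells $(a+1,n+1-b)$ with
$b-a\ge2$; for them we use $u^-$. In both cases
$$
G_h=\bigl(u[a+1,b]+u[a,b-1]-u[a,b]-u[a+1,b-1]\bigr)\,\phi(u[a+1,b]).
$$
Such a cell thus contributes $\phi(l)$ if $[a,b]$ is a gap of level $l$, and
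in addition $-\phi(l-1)$ if $[a+1,b-1]$ is a maximal member of level $l$. Each
maximal member occurs once in this way, because it contains neither $0$ nor
$n$.

The antidiagonal cell $(r,n+1-r)$ contributes only if $H_{r-1}=H_r=l$ for some
$l\ge1$. It then contributes
$$
\bigl((l-u^+[r-1,r])+(l-u^-[r-1,r])-1\bigr)\,\phi(l),
$$
that is, $-\phi(l)$, plus $\phi(l)$ for each sign for which $[r-1,r]$ is a
gap. Adding up and using (\ref{count}), we get
\begin{align}
\sum G_h&=\sum_l\Bigl(\phi(l)(O_l^++O_l^--2C_l-F_l)
-\phi(l-1)(O_l^++O_l^-)\Bigr)\nonumber\\
&=\sum_{l=1}^J\omega_l\,(O_l^++O_l^--N_l-C_l).\label{sum}
\end{align}
In particular we may assume $J\ge1$.

Let $1\le l\le J$. Extending a point with $H_r=J$, we see that each of the two
families has a maximal member with at least $J-l+1$ points. Consider its
points, the left ends of the maximal members before it, and the right ends of
those after it. These are distinct points with $H_r\ge l$. Hence
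$$
O_l^\pm\le N_l-(J-l).
$$
Next, $h(i,j)$ does not depend on $i$ for $i\le d+1$, and $h(i,j)\le n+1-i$.
So the right ends of the maximal members for $u^+$ lie in $[d,n-l]$, and
$O_l^+\le m-l+1$. Since $C_l\ge1$, the bracket in (\ref{sum}) is at most
$$
f_l=\min\bigl(m-J,\;N_l-2(J-l)-1\bigr).
$$
We have $2(J-l)+1\le N_l\le n-2l+1$ and $J\le m$, so $0\le f_l\le s_J$. Also
$N_{l+1}\le N_l-2$ for $l<J$. Thus $f_l$ is non-increasing, whereas $\omega_l$
is non-decreasing.

Let $\overline f$ be the mean of $f_1,\ldots,f_J$. Using
$\sum_rH_r=\sum_lN_l\ge\sum_lf_l+J^2$ and Chebyshev's sum inequality, we
obtain
$$
\sum G_h-\beta\sum_rH_r\le\sum_{l=1}^J(\omega_l-\beta)f_l-\beta J^2
\le\overline f\,(\phi(J)-\beta J)-\beta J^2.
$$
If $s_J=0$ or $\phi(J)\le\beta J$, this is at most $0$. Otherwise it is at
most $s_J(\tau J-\theta)-(1-\tau)J^2$, which is at most $0$ by (\ref{theta}).
\hfill$\square$

\begin{thebibliography}{99}

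\bibitem{BG} F. Ballesta Yag\"ue, G. Garrig\'os, {\it Local cone multipliers
and Cauchy-Szeg\"o projections in bounded symmetric domains},
arXiv:2405.17997.

\bibitem{BB} D. B\'ekoll\'e, A. Bonami, {\it Estimates for the Bergman and
Szeg\"o projections in two symmetric domains of $\mathbb C^n$}, Colloq. Math.
{\bf 68} (1995), 81--100.

\bibitem{BGT} O. Bershtein, O. Giselsson, L. Turowska, {\it Maximum modulus
principle for ``holomorphic functions'' on the quantum matrix ball}, J. Funct.
Anal. {\bf 276} (2019); arXiv:1711.05981.

\bibitem{DJM} E. Date, M. Jimbo, T. Miwa, {\it Representations of
$U_q(\mathfrak{gl}(n,\mathbb C))$ at $q=0$ and the Robinson-Schensted
correspondence}, in: Physics and Mathematics of Strings, World Scientific,
1990, 185--211.

\bibitem{Fo} S. Fomin, {\it Schur operators and Knuth correspondences},
J. Combin. Theory Ser. A {\bf 72} (1995), 277--292.

\bibitem{GP} M. Geck, G. Pfeiffer, {\it Characters of Finite Coxeter Groups
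and Iwahori-Hecke Algebras}, Oxford University Press, 2000.

\bibitem{Gi} O. Giselsson, {\it The universal $C^*$-algebra of the quantum
matrix ball and its irreducible $*$-representations}, arXiv:1801.10608.

\bibitem{JX} M. Junge, Q. Xu, {\it Noncommutative Burkholder/Rosenthal
inequalities}, Ann. Probab. {\bf 31} (2003), 948--995.

\bibitem{KS} A. Klimyk, K. Schm\"udgen, {\it Quantum Groups and Their
Representations}, Springer, 1997.

\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{RY} N. Reshetikhin, M. Yakimov, {\it Quantum invariant measures},
Comm. Math. Phys. {\bf 224} (2001), 399--426; arXiv:math/0101048.

\bibitem{SZ} D. Shklyarov, G. Zhang, {\it Covariant $q$-differential operators
and unitary highest weight representations for $U_q\mathfrak{su}_{n,n}$},
J. Math. Phys. {\bf 46} (2005); arXiv:math/0508169.

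\bibitem{SV} S. Sinel'shchikov, L. Vaksman, {\it On q-analogues of bounded
symmetric domains and Dolbeault complexes}, Math. Phys. Anal. Geom. {\bf 1}
(1998), 75--100.

\bibitem{V} L. Vaksman, {\it Quantum matrix ball: the Cauchy-Szeg\"o kernel
and the Shilov boundary}, Mat. Fiz. Anal. Geom. {\bf 8} (2001), 366--384;
arXiv:math/0101179.

\end{thebibliography}

\end{document}
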